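\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\NASP}{\emph{NASP}\xspace}
\newcommand{\NASPs}{\emph{NASP}s\xspace}
\newcommand{\PNE}{\emph{PNE}\xspace}
\newcommand{\MNE}{\emph{MNE}\xspace}
\newcommand{\SSI}{\texttt{SSI}\xspace}
\newcommand{\QSAT}{\texttt{QSAT}$_2$\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{When Nash Meets Stackelberg, Hardness Has a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carvalho, Dragotto, Feijoo, Lodi and Sankaranarayanan proved that the existence of a Nash equilibrium, pure or mixed, is $\Sigma_2^p$-hard to decide in Nash games among Stackelberg players (\NASPs), even with two leaders and one linear follower each. We derive both statements from one short reduction from quantified satisfiability. One leader chooses a truth assignment, and the other puts linear prices on its bits. The argument needs no subset-sum problem, no quadratic penalty and no linearization of products. All data are integers of absolute value at most $3$, so the hardness holds in the strong sense.
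\end{abstract}

\section{Introduction}\label{sec:intro}

Regulators who compete with one another must also anticipate the reactions of the firms they regulate. Models of such markets combine simultaneous and sequential decisions, and they may have no equilibrium. The complexity of detecting this failure limits what any general algorithm can achieve. A transparent hardness proof is useful because it shows which features of the model cause the difficulty.

\paragraph{The Game.}
In a Nash game among Stackelberg players (\NASP), introduced by Carvalho et al.~\cite{NASP}, several leaders move at once, and each is constrained by the optimal reaction of its own followers. The leaders interact only through bilinear terms in their objectives. The game is \emph{trivial} if there are two leaders, each with one follower who solves a linear program. The main complexity results of \cite{NASP}, Theorems~1 and~2 there, state that it is $\Sigma_2^p$-hard to decide whether a trivial \NASP has a pure Nash equilibrium (\PNE), and whether it has a mixed one (\MNE).

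\subsection*{Primary Contributions}
\begin{enumerate}
\item We prove both theorems with a single game. The only external fact we use is the $\Sigma_2^p$-completeness of satisfiability with two quantifier blocks. In \cite{NASP}, the pure case is imported from integer programming games, and the mixed case takes a separate reduction with two lemmata and seven claims.
\item Our instances have small integer data and a single unbounded variable, and one of the two players merely solves a linear program over a box.
\item A small change in the payoffs gives the pure case with bounded feasible sets, as the proof in \cite{NASP} does.
\end{enumerate}

Section~\ref{sec:literature} discusses the earlier proofs and credits the ideas we borrow. Section~\ref{sec:definitions} fixes the definitions, Section~\ref{sec:hardness} contains the theorems and their proofs, and Section~\ref{sec:conclusions} concludes.

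\section{Literature Review}\label{sec:literature}

\paragraph{Complexity and Equilibria.}
Carvalho, Lodi and Pedroso~\cite{CLP18} established $\Sigma_2^p$-hardness for pure equilibria of integer programming games. For mixed equilibria, the closest work is the reduction of Carvalho~\cite{Note}, which also appears in \cite{CLP22} and is adapted to \NASPs in \cite{NASP}. It starts from the Subset Sum Interval problem (\SSI), whose hardness is a theorem of Eggermont and Woeginger~\cite{EW}. One player announces an integer. The other is induced to copy it, and then uses a binary flag to signal whether it is a subset sum. For one value of the flag, the first player's problem is unbounded.

We keep the flag and the unbounded variable, which are due to these authors. What we replace is the copying mechanism. A linear objective cannot single out an integer in the interior of an interval, so the earlier proofs use a heavily weighted quadratic penalty. They must then linearize it, through a binary expansion together with McCormick inequalities~\cite{Note} or extended formulations of unions of polyhedra~\cite{NASP}. In contrast, every truth assignment is a vertex of the unit cube, and a linear objective with coefficients $\pm1$ singles it out.

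\paragraph{Reduction Techniques.}
Our remaining ingredients are also known. Audet et al.~\cite{Audet} showed how a linear follower can force its leader's variables to be binary. Steering another agent through the coefficients of its objective is used in $\Sigma_2^p$-hardness proofs for robust bilevel optimization~\cite{BHH} and for Stackelberg pricing~\cite{GHRW}. Adding a variable that switches off all clauses is a standard device; see, for instance, \cite{GW}. The bounded variant uses a matching-pennies cycle, a customary way to exclude pure equilibria in succinct games; see \cite{SV} for hardness results in that setting. Our contribution is to combine these devices so that nothing else is needed.

\section{Definitions and Background}\label{sec:definitions}

We write $\one$ for the all-ones vector and use the index $-i$ for the opponent of player $i$. We state all problems as maximizations; negating the objectives gives the convention of \cite{NASP}.

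\subsection{Trivial \NASPs}

\begin{definition}[Trivial NASP]\label{def:nasp}
A \emph{trivial} \NASP has two players. Player $i$ chooses a vector $s^i=(w,v)$, consisting of leader variables $w$ and follower variables $v$, from the set
\[
\mathcal F^i=\Big\{(w,v)\in\mathcal S^i:\ v\in\arg\max_{v'}\big\{(g^i+G^iw)^\top v' : A^iw+B^iv'\le b^i\big\}\Big\},
\]
where $\mathcal S^i$ is a polyhedron. Its payoff is $f^i(s^i,s^{-i})=(c^i+C^is^{-i})^\top s^i$. All data are rational.
\end{definition}

\begin{definition}[Nash equilibrium]\label{def:nash}
An \MNE is a pair of independent probability distributions on $\mathcal F^1$ and $\mathcal F^2$, with finite expected payoffs, such that neither player can raise its expected payoff by switching to a point of its feasible set. It is a \PNE if both distributions are point masses.
\end{definition}

Expected payoffs are automatically finite for the finitely supported strategies with which \cite{NASP} works. Our proof does not depend on whether infinite supports are allowed.

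\subsection{Quantified Satisfiability}

\begin{definition}[\QSAT]\label{def:qsat}
Given a 3-CNF formula $\varphi(x,y)$ in the variables $x\in\{0,1\}^n$ and $y\in\{0,1\}^m$, is there an $x^*$ such that $\varphi(x^*,y)$ is false for every $y$?
\end{definition}

This problem is $\Sigma_2^p$-complete \cite{Stockmeyer,Wrathall}. It is usually stated as $\exists x\,\forall y\,\psi(x,y)$ for the 3-DNF formula $\psi=\neg\varphi$.

For each clause $j=1,\dots,k$ of $\varphi$, let $\ell_j(x,y)$ be the sum of its literals, where a negated variable $\neg u$ is read as $1-u$. The function $\ell_j$ is affine, and at a binary point it counts the true literals of clause $j$.

\section{Hardness of Deciding Whether an Equilibrium Exists}\label{sec:hardness}

The first two theorems are those of \cite{NASP}. The third is the bounded form of the first. All three hold even when every entry of the data is an integer in $[-3,3]$.

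\begin{theorem}\label{thm:pure}
The existence of a \PNE in a trivial \NASP is $\Sigma_2^p$-hard to decide.
\end{theorem}

\begin{theorem}\label{thm:mixed}
The existence of an \MNE in a trivial \NASP is $\Sigma_2^p$-hard to decide.
\end{theorem}

\begin{theorem}\label{thm:bounded}
Theorem~\ref{thm:pure} remains true when $\mathcal S^1$ and $\mathcal S^2$ are polytopes and each follower always has a unique optimal solution.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:pure} and~\ref{thm:mixed}]
Let $\varphi$ be an instance of \QSAT. As in \cite{NASP}, we call the players Latin and Greek. The Latin leader controls $w=(x,y,z)\in\R^n\times\R^m\times\R$, and the Greek leader controls $(\xi,\lambda)\in\R^n\times\R$. Their followers control $v\in\R^{n+m+1}$ and $\chi\in\R$, respectively. The Latin player solves
\begin{subequations}\label{eq:latin}
\begin{align}
\max_{w,v}\quad & z+\xi^\top x\\
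\text{s.t.}\quad & \ell_j(x,y)\ge z\qquad j=1,\dots,k,\label{eq:clauses}\\
& 0\le w\le\one,\quad v=0,\quad v\in\arg\max_{v'}\{\one^\top v' : v'\le w,\ v'\le\one-w\},\label{eq:binary}
\end{align}
\end{subequations}
and the Greek player solves
\begin{subequations}\label{eq:greek}
\begin{align}
\max_{\xi,\lambda,\chi}\quad & z\lambda\\
\text{s.t.}\quad & -\one\le\xi\le\one,\quad \lambda\ge0,\quad \chi=0,\quad \chi\in\arg\max_{\chi'}\{\chi':\chi'\le0\}.
\end{align}
\end{subequations}
This is a trivial \NASP with integer data in $[-3,3]$, and it can be written down in polynomial time.

The Greek follower imposes no restriction on $(\xi,\lambda)$. The Latin follower's unique optimum is $v_h=\min\{w_h,1-w_h\}$ for each coordinate $h$, so \eqref{eq:binary} says exactly that $v=0$ and $w$ is binary. Omitting $v$ and $\chi$, which are always zero, we see from \eqref{eq:clauses} that the Latin strategies are
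\begin{equation}\label{eq:strategies}
\big\{(x,y,z)\in\{0,1\}^{n+m+1}:\ z=0\ \text{ or }\ \varphi(x,y)\text{ is true}\big\}.
\end{equation}
Every \PNE is an \MNE, so the next two statements prove both theorems.

\medskip\noindent\emph{If the answer is YES, the game has a \PNE.}
Let $\varphi(x^*,y)$ be false for every $y$. Let the Latin player choose $(x,y,z)=(x^*,0,0)$, and let the Greek player choose $\xi^*=2x^*-\one$ and $\lambda=0$. Since $z=0$, every Greek strategy earns $0$, so the Greek player cannot improve. A Latin strategy $(x,y,z)$ earns
\[
z+(\xi^*)^\top x\;=\;(\xi^*)^\top x^*+z-\|x-x^*\|_1\;\le\;(\xi^*)^\top x^*,
\]
because, by \eqref{eq:strategies}, $z=1$ forces $x\ne x^*$. The strategy $(x^*,0,0)$ attains this bound, so the Latin player cannot improve either.

\medskip\noindent\emph{If the answer is NO, the game has no \MNE.}
Suppose that it has one. Let $\bar x$, $\bar z$ and $\bar\xi$ be the expectations of the bounded variables $x$, $z$ and $\xi$, and let $\hat x$ maximize $\bar\xi^\top x$ over $\{0,1\}^n$. Since the answer is NO, some $\hat y$ makes $\varphi(\hat x,\hat y)$ true, so $(\hat x,\hat y,1)$ is a Latin strategy. Switching to it is not profitable, and the players randomize independently. Hence
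\begin{equation}\label{eq:deviation}
1+\bar\xi^\top\hat x\;\le\;\E[z+\xi^\top x]\;=\;\bar z+\bar\xi^\top\bar x\;\le\;\bar z+\bar\xi^\top\hat x,
\end{equation}
and so $\bar z=1$. The Greek strategy $(0,\lambda)$ therefore earns $\lambda$, which exceeds the Greek equilibrium payoff when $\lambda$ is large. This is a contradiction.
\end{proof}

Bounded \NASPs always have an \MNE \cite[Corollary~1]{NASP}, so Theorem~\ref{thm:mixed} needs an unbounded variable. For pure equilibria, a matching-pennies cycle between $z$ and $\lambda$ can take its place.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Add the constraint $\lambda\le1$ to \eqref{eq:greek}, which makes both leaders' polyhedra bounded. Change the Latin payoff to $(1-2\lambda)z+\xi^\top x$ and the Greek payoff to $(2z-1)\lambda$.

If the answer is YES, the profile above is still a \PNE. Indeed, the Latin payoff is unchanged at $\lambda=0$, and $\lambda=0$ is optimal against $z=0$.

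If the answer is NO, consider a pure profile in which the Greek player is optimal. Then $\lambda=z$. By \eqref{eq:strategies} and the answer NO, the Latin player can keep $x$ and replace $z$ with $1-z$, changing $y$ if necessary. This raises its payoff by $(1-2\lambda)(1-2z)=(1-2z)^2=1$. Hence there is no \PNE.
\end{proof}

\begin{remark}
Since our data are bounded by a constant, the theorems hold when numbers are written in unary. A reduction from \SSI does not give this, because dynamic programming solves \SSI in pseudo-polynomial time.
\end{remark}

\begin{remark}
Theorem~\ref{thm:mixed} extends to approximate equilibria. Suppose that the answer is NO and that no Latin deviation in \eqref{eq:latin}--\eqref{eq:greek} gains more than some $\varepsilon<1$. The computation in \eqref{eq:deviation} then gives $\bar z\ge1-\varepsilon>0$, so the Greek player can still gain arbitrarily much. It is thus $\Sigma_2^p$-hard to distinguish games with a \PNE from games with no additive $\varepsilon$-approximate \MNE.
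\end{remark}

\section{Concluding Remarks}\label{sec:conclusions}

One small game yields both hardness theorems of \cite{NASP}, and each quantifier has a visible role in it. The Greek prices select the existential assignment, while the optimality of the Latin player expresses the universal quantifier. Randomization cannot help in a NO instance, because the Latin player can then set $z=1$ at whichever $x$ the expected prices favor.

The followers serve only to make the Latin variables binary. The reduction therefore applies to any class of games with bilinear payoffs in which one player can optimize over the binary points of a polytope and the other over a box with one unbounded coordinate. Integer programming games are one such class.

\end{document}
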